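\documentclass{llncs}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newcommand{\RMaxQ}{\mathsf{RMaxQ}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Suf}{\mathtt{suf}}
\newcommand{\Pre}{\mathtt{pre}}

\begin{document}

\title{Dynamic Programming on DAGs of Small Width:\\ Co-Linear Chaining without a Path Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Read aligners for graph genomes combine short matches, called anchors, into a long alignment. Co-linear chaining formalizes this step. Kuosmanen et al.\ (2017) proved that $N$ anchors between a sequence and a directed acyclic graph (DAG) $(V,E)$ of width $k$ can be chained optimally in time $O(k|E|\log|V|+kN\log N)$. Their proof and its later refinements compute a minimum path cover, and then synchronize $k$ copies of the algorithm for sequences.

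We give a simpler proof, in which no path cover is computed. Every node inherits a persistent search tree from its heaviest in-neighbor and inserts what is missing. The width appears only in the analysis, where the insertion costs telescope along each path of a cover. Overlaps between anchor paths cost additional time linear in the input. Independently, we give a short proof of the minimum path cover theorem of the same paper, with the bound $O(k|E|\log|V|)$ lowered to $O(k|E|)$.
\end{abstract}

\section{Introduction}

The \emph{width} $k$ of a DAG $G=(V,E)$ is the least number of paths, not necessarily disjoint, that together contain all its nodes. Such a set of $k$ paths is a \emph{minimum path cover} (MPC). In the \emph{co-linear chaining} (CLC) problem we are given $N$ anchors, each pairing a path of $G$ with an interval of a sequence $R$. The goal is to select anchors that occur in the same order in $G$ and in $R$, and that cover as much of $R$ as possible. For two sequences this takes $O(N\log N)$ time~\cite{SK03,Abo07}. The main result of Kuosmanen, Paavilainen, Gagie, Chikhi, Tomescu and M\"akinen \cite[Theorem~5]{KPG} (journal version~\cite{TALG}) extends this to DAGs, in time $O(k|E|\log|V|+kN\log N)$.

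Their proof has four stages. First, the greedy set cover algorithm finds $O(k\log|V|)$ covering paths, as in~\cite{FRS03,KLN08}. Second, a flow computation shrinks these to an MPC; this gives their $O(k|E|\log|V|)$ bound for the MPC problem \cite[Theorem~1]{KPG}. Third, a reachability table is built over the cover. Fourth, each path gets its own search trees, and forward propagation links derived from the table schedule the queries to them.

Later work has changed the first two stages. An MPC can be found by divide and conquer with repeated shrinking, in time $O(k^2|V|\log|V|+|E|)$~\cite{SODA22}, or incrementally, in time $O(k^2|V|+|E|)$~\cite{CCMRT}. A minimum chain cover can be found in almost linear time~\cite{Cac23}. To our knowledge, all width-parameterized chaining algorithms, including \cite{Ma23,CJ23,RCM23}, still compute a cover and keep separate data structures for its paths.

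In this paper we prove the chaining theorem (Theorem~\ref{thm:clc}) with none of the four stages. The algorithm is a single pass over the nodes, with a backward search at each node. The only fact about width that we use is a telescoping sum (Lemma~\ref{lem:telescope}), and the only data structure is a binary tree with path copying. The proof is contained in Sections~\ref{sec:framework} and~\ref{sec:clc}. The Appendix allows consecutive anchor paths to overlap, for $O(L)$ additional time, where $L$ is the total length of these paths. This implies both of the additional terms $O(L\log^2|V|)$ and $O(L+\mathtt{\#overlaps})$ of \cite[Theorem~6]{KPG}.

Since the MPC theorem is of interest by itself, Section~\ref{sec:mpc} reproves it too. One flow computation, started from the zero flow, replaces the approximation and the shrinking, and runs in time $O(k|E|)$. No other section depends on this one.

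Our rule for choosing an in-neighbor has a close predecessor. To compress transitive closures, Agrawal, Borgida and Jagadish~\cite{ABJ89} attach every node to the in-neighbor with the most ancestors, and show that their index is no larger than one built from chains. Lemma~\ref{lem:telescope} is a weighted counterpart of that comparison. Counting the ancestors of a node as those of one parent plus the missing ones is also done in version control~\cite{Hg}. Our contribution is to weight nodes by their insertion time and to combine the rule with persistence~\cite{DSST89}, so that it drives the whole dynamic program. The chaining recurrence is that of~\cite{SK03,Abo07}, as used in~\cite{KPG}.

\paragraph{Notation.} As in~\cite{KPG}, the nodes are $1,\dots,|V|$ in topological order, and $|E|\ge|V|-1$. We assume $|V|\ge2$, and $\log x$ stands for $\max(1,\lceil\log_2x\rceil)$. We write $N^-(v)$ for the in-neighbors of $v$, and $A(v)$ for its \emph{ancestors}, the nodes from which a path with at least one edge leads to $v$. The first and last nodes of a path are its \emph{startpoint} and \emph{endpoint}. We write $[i..j]=\{i,\dots,j\}$ and $w(X)=\sum_{x\in X}w(x)$. A maximum over the empty set is $-\infty$.

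\section{The MPC algorithm\label{sec:mpc}}

We find the best $r$ paths for $r=1,2,\dots$, and stop when they cover $G$. The ingredients are classical. The network comes from flow proofs of the Greene--Kleitman theorems \cite{Fra80,Sch03}; see \cite{KP22,CGJT} for recent algorithmic uses. We run on it the successive shortest path method with potentials~\cite{EK72}, using Dial's buckets~\cite{Dial69}. We are not aware of an earlier statement of the resulting bound.

\begin{theorem}\label{thm:mpc}
An MPC of a DAG $G=(V,E)$ of width $k$ can be found in time $O(k|E|)$.
\end{theorem}

\begin{proof}
Build a network with a source $s$, a sink $t$, and nodes $v^-,v^+$ for every $v\in V$. It has edges $(s,v^-)$, $(v^-,v^+)$, $(v^+,t)$ for $v\in V$, and $(u^+,v^-)$ for $(u,v)\in E$, all of cost $0$ and infinite capacity. For every $v$ add a parallel \emph{reward edge} $(v^-,v^+)$ of cost $-1$ and capacity $1$. The network is acyclic, so an integral flow of value $r$ and cost $-b$ decomposes into $r$ paths that cover at least $b$ nodes of $G$. Conversely, $r$ paths covering $b$ nodes give such a flow. Hence $k$ is the first $r$ for which a cheapest integral flow of value $r$ has cost $-|V|$.

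The \emph{residual network} of a flow contains the unsaturated edges, and the reversals, with negated cost, of the edges carrying flow. We maintain an integral flow, and potentials $\pi(x)\in[-|V|..0]$ with $\pi(s)=0$, such that
\begin{equation}\label{eq:potential}
\mathrm{cost}(e)+\pi(x)-\pi(y)\ge0\quad\text{for every residual edge $e$ from $x$ to $y$.}
\end{equation}
Then no residual cycle has negative cost. The flow is therefore cheapest for its value, since any other flow of that value differs from it by residual cycles. We start from the zero flow, with $\pi(v^-)=1-v$, $\pi(v^+)=-v$ and $\pi(t)=-|V|$. These satisfy~(\ref{eq:potential}) because $V$ is in topological order.

In each round, compute the residual distances $\delta(x)$ from $s$, send one unit along a shortest path to $t$, and set $\pi=\delta$. Condition~(\ref{eq:potential}) holds on the old residual edges by the triangle inequality. It holds with equality on the new ones, which reverse edges of a shortest path. Moreover, $\delta(s)=0$ and $-|V|\le\delta(x)\le0$: every node is reached from $s$ by edges of cost $0$ and infinite capacity, and only the $|V|$ reward edges can have negative cost.

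To compute $\delta$, run Dijkstra's algorithm with the non-negative lengths~(\ref{eq:potential}). The distances it finds are the integers $\delta(x)-\pi(x)\le|V|$. Its priority queue can thus be an array of buckets $0,\dots,|V|$, scanned once, with larger tentative distances ignored. A round takes $O(|E|)$ time. After exactly $k$ rounds the cost is $-|V|$, and we trace the $k$ paths of the flow in $O(|E|)$ time each.
\qed
\end{proof}

\section{The dynamic programming framework\label{sec:framework}}

Suppose that at every node $v$ we need a data structure storing the solutions computed at the nodes of $A(v)$. For any in-neighbor $u$ of $v$ we have $A(u)\subseteq A(v)$, so we can take the structure of $u$ and insert the difference. We only have to choose $u$ well.

Give every node $x$ a weight $w(x)\ge0$, to be thought of as the time needed to insert it. Let $p(v)$ be an in-neighbor $u$ of $v$ maximizing $w(A(u))$, and let
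\[
D(v)=A(v)\setminus A(p(v)).
\]
If $v$ has no in-neighbors, let $D(v)=\emptyset$.

\begin{lemma}\label{lem:telescope}
If $G$ has width $k$, then $\sum_{v\in V}w(D(v))\le k\,w(V)$.
\end{lemma}

\begin{proof}
Let $(v_1,\dots,v_t)$ be any path. For $i\ge2$, node $v_{i-1}$ was a candidate for $p(v_i)$, so
\[
w(D(v_i))=w(A(v_i))-w(A(p(v_i)))\le w(A(v_i))-w(A(v_{i-1})).
\]
Also $w(D(v_1))\le w(A(v_1))$. The sum over the path is therefore at most $w(A(v_t))\le w(V)$. Now add this up over $k$ paths covering $V$.
\qed
\end{proof}

The difference can be listed without entering the inherited part.

\begin{observation}\label{obs:search}
A backward search that starts from $N^-(v)$ and does not enter $A(p(v))$ visits exactly $D(v)$.
\end{observation}

\begin{proof}
It visits only nodes of $D(v)$. Conversely, a path from $x\in D(v)$ to $v$ avoids $A(p(v))$, as otherwise $x\in A(p(v))$. So the search reaches $x$.
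\qed
\end{proof}

Several nodes may inherit from the same in-neighbor, so insertions must leave the old structure intact. Path copying~\cite{DSST89} achieves this.

\begin{lemma}\label{lem:array}
After $O(n)$ preprocessing, an array of $n$ numbers supports the following operations in $O(\log n)$ time, on any of its versions. Each version is named by one pointer.
\begin{itemize}
\item Change one entry, producing a new version and keeping the old one.
\item $\RMaxQ(l,r)$: return the maximum of the entries $l,\dots,r$ and its position. For $l=r$ this reads an entry.
\end{itemize}
\end{lemma}

\begin{proof}
Put the entries at the leaves of a balanced binary tree, and store at each tree node the maximum below it and its position. A version is a pointer to a root. A change makes an updated copy of one root-to-leaf path and shares all other nodes. A query range is a union of $O(\log n)$ subtrees.
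\qed
\end{proof}

\section{Co-linear chaining\label{sec:clc}}

The input consists of a DAG $G$, a sequence $R$, and $N$ \emph{anchors} $(P_j,[c_j..d_j])$, where $P_j$ is a path of $G$ and $1\le c_j\le d_j\le|R|$. Node labels play no role once the anchors are given. We identify an anchor with its index, and write $i\to j$ if the endpoint of $P_i$ is an ancestor of the startpoint of $P_j$. This relation is transitive.

\begin{problem}[Overlap-limited CLC; Problem~3 of~\cite{KPG}]\label{prob:clc}
A \emph{chain} is a sequence of anchors $j_1,\dots,j_q$ with $j_{h-1}\to j_h$ and $d_{j_{h-1}}<d_{j_h}$ for all $h\in[2..q]$. Find a chain maximizing the \emph{coverage} $\bigl|\bigcup_h[c_{j_h}..d_{j_h}]\bigr|$.
\end{problem}

\subsection{The recurrence revisited}

We first recall the standard recurrence, with a proof that accounts for nested intervals. In a chain, credit the first anchor with all positions of its interval. Credit each later anchor $j_h$ with those positions of its interval that exceed $d_{j_{h-1}}$. The \emph{score} of the chain is the number of credited positions.

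\begin{lemma}\label{lem:score}
A chain of maximum score has maximum coverage.
\end{lemma}

\begin{proof}
Credited positions are covered, so score never exceeds coverage. It remains to find a chain of maximum coverage for which the two are equal. Take one with the fewest anchors. If $c_{j_{h-1}}\ge c_{j_h}$, then the interval of $j_{h-1}$ lies inside that of $j_h$. By transitivity, deleting $j_{h-1}$ leaves a chain, with the same coverage, which is a contradiction. So the left ends increase, and a position of $[c_{j_h}..d_{j_h}]$ that is not credited to $j_h$ lies in the preceding interval. Thus every covered position is credited to the first anchor containing it.
\qed
\end{proof}

Let $C[j]$ be the maximum score of a chain ending with $j$. No position is credited twice, since the right ends increase. Distinguishing cases by the preceding anchor $i$, if any, gives
\begin{equation}\label{eq:rec}
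C[j]=\max\Bigl\{\,d_j-c_j+1+\max\bigl(0,\max_{\substack{i\to j\\ d_i<c_j}}C[i]\bigr),\quad d_j+\max_{\substack{i\to j\\ c_j\le d_i<d_j}}\bigl(C[i]-d_i\bigr)\Bigr\}.
\end{equation}

\subsection{Co-linear chaining on DAGs without a path cover}

\begin{theorem}[Theorem~5 of~\cite{KPG}]\label{thm:clc}
Problem~\ref{prob:clc} with $N$ anchors on a DAG $G=(V,E)$ of width $k$ can be solved in time $O(k|E|\log|V|+kN\log N)$.
\end{theorem}

\begin{proof}
Sort the anchors so that $d_1\le\dots\le d_N$. Let $\mathtt{start}[x]$ and $\mathtt{end}[x]$ list the anchors whose paths have startpoint $x$ and endpoint $x$, respectively. Define
\[
w(x)=(1+|N^-(x)|)\log|V|+|\mathtt{end}[x]|\log N,
\]
so that $w(V)=O(|E|\log|V|+N\log N)$.

A \emph{state} $S=(\mathcal B,\mathcal T,\mathcal I,W)$ consists of three arrays as in Lemma~\ref{lem:array} and a number, and so is copied in constant time. It \emph{represents} a set $X\subseteq V$ if
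\begin{itemize}
\item $\mathcal B[1..|V|]$ is the indicator vector of $X$, and $W=w(X)$; and
\item $\mathcal T[i]=C[i]$ and $\mathcal I[i]=C[i]-d_i$ for the anchors $i$ with endpoint in $X$, while $\mathcal T[i]=\mathcal I[i]=-\infty$ for the others.
\end{itemize}
Build the state $S_\emptyset$ representing $\emptyset$, and run Algorithm~\ref{alg:clc}.

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\For{$v\gets1$ \KwTo $|V|$}{
  $S\gets$ the state $S_u$, $u\in N^-(v)$, with the largest $W$ (or $S_\emptyset$, if $N^-(v)=\emptyset$)\;
  \lFor{$u\in N^-(v)$}{$\Add(u)$}
  $S_v\gets S$\;
  \For{$j\in\mathtt{start}[v]$}{
    find $a=|\{i: d_i<c_j\}|$ and $b=|\{i: d_i<d_j\}|$ by binary search\;
    $C[j]\gets\max\{\,d_j-c_j+1+\max(0,\mathcal T.\RMaxQ(1,a)),\ \ d_j+\mathcal I.\RMaxQ(a+1,b)\,\}$\;
  }
}
\BlankLine
\Proc{$\Add(x)$}{
  \If{$\mathcal B[x]=0$}{
    $\mathcal B[x]\gets1$;\quad $W\gets W+w(x)$\;
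    \lFor{$i\in\mathtt{end}[x]$}{$\mathcal T[i]\gets C[i]$ and $\mathcal I[i]\gets C[i]-d_i$}
    \lFor{$y\in N^-(x)$}{$\Add(y)$}
  }
}
\caption{Chaining by inheritance. Here $\mathcal B,\mathcal T,\mathcal I,W$ are the components of the current state $S$. Changing them does not affect any saved state $S_u$.\label{alg:clc}}
\end{algorithm}

We show by induction on $v$ that $S_v$ represents $A(v)$, and that iteration $v$ computes $C[j]$ correctly for $j\in\mathtt{start}[v]$. If $N^-(v)=\emptyset$, then $S_v=S_\emptyset$, as required. Otherwise, the iteration starts from $S_{p(v)}$, which represents $A(p(v))$. By Observation~\ref{obs:search}, the calls to $\Add$ insert exactly the nodes of $D(v)$, once each. An anchor ending at such a node starts before $v$, so its value is already known. Hence $S_v$ represents $A(v)$. For $j\in\mathtt{start}[v]$, the finite entries of $\mathcal T$ and $\mathcal I$ are now those of the anchors $i$ with $i\to j$, so the two range queries evaluate~(\ref{eq:rec}).

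Record for each $j$ the anchor $i$, if any, attaining the maximum. Tracing back from the largest $C[j]$ gives a chain of maximum score, which is optimal by Lemma~\ref{lem:score}.

Inserting a node $x$ takes one change to $\mathcal B$, one test of $\mathcal B$ per in-neighbor, and two changes per anchor in $\mathtt{end}[x]$. This is $O(w(x))$ time. Choosing $p(v)$ and testing the in-neighbors of $v$ itself takes $O(w(v))$ time. The preprocessing, the range queries and the traceback take $O(|V|+|E|+N\log N)=O(w(V))$ time in all. By Lemma~\ref{lem:telescope}, the total is
\[
O\Bigl(w(V)+\sum_{v\in V}w(D(v))\Bigr)=O(k\,w(V))=O(k|E|\log|V|+kN\log N).
\]
\qed
\end{proof}

\section{Discussion}

Algorithm~\ref{alg:clc} never learns the width, and Lemma~\ref{lem:telescope} can be far from tight. On a complete binary tree directed away from the root, $D(v)=\{p(v)\}$ for every non-root node. The running time is then $O(|V|\log|V|+N\log N)$, although $k=\Theta(|V|)$.

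The same algorithm finds a longest increasing subsequence in a labeled DAG in time $O(k|E|\log|V|)$, as in~\cite{KPG}. For this, give each node a one-node anchor whose interval is the rank of its label.

The price of the simplification is space. Old versions are kept, so our only bound on the space is the running time, whereas the approach through a cover needs $O(k(|V|+N)+|E|)$ words. We also do not recover the later bound $O(k^2|V|+|E|+kN\log N)$ for chaining \cite{CCMRT,RCM23}, which is better on dense graphs. It would be interesting to obtain it without computing a cover.

\begin{thebibliography}{99}

\bibitem{Abo07} M.~Abouelhoda. A chaining algorithm for mapping cDNA sequences to multiple genomic sequences. In \emph{SPIRE}, 2007.

\bibitem{ABJ89} R.~Agrawal, A.~Borgida, and H.~V. Jagadish. Efficient management of transitive relationships in large data and knowledge bases. In \emph{SIGMOD}, pages 253--262, 1989.

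\bibitem{BF00} M.~A. Bender and M.~Farach-Colton. The LCA problem revisited. In \emph{LATIN}, 2000.

\bibitem{Cac23} M.~C\'aceres. Minimum chain cover in almost linear time. In \emph{ICALP}, 2023. arXiv:2305.02166.

\bibitem{CCMRT} M.~C\'aceres, M.~Cairo, B.~Mumey, R.~Rizzi, and A.~I. Tomescu. Minimum path cover in parameterized linear time. arXiv:2211.09659, 2022.

\bibitem{SODA22} M.~C\'aceres, M.~Cairo, B.~Mumey, R.~Rizzi, and A.~I. Tomescu. Sparsifying, shrinking and splicing for minimum path cover in parameterized linear time. In \emph{SODA}, 2022. arXiv:2107.05717.

\bibitem{CGJT} M.~C\'aceres, A.~Grigorjew, W.~P. Jiamjitrak, and A.~I. Tomescu. Maximum coverage $k$-antichains and chains: a greedy approach. In \emph{ESA}, 2026. arXiv:2502.06459.

\bibitem{CJ23} G.~Chandra and C.~Jain. Sequence to graph alignment using gap-sensitive co-linear chaining. In \emph{RECOMB}, 2023.

\bibitem{Dial69} R.~B. Dial. Algorithm 360: shortest-path forest with topological ordering. \emph{Commun. ACM}, 12(11), 1969.

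\bibitem{DSST89} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1), 1989.

\bibitem{EK72} J.~Edmonds and R.~M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{J. ACM}, 19(2), 1972.

\bibitem{Far97} M.~Farach. Optimal suffix tree construction with large alphabets. In \emph{FOCS}, 1997.

\bibitem{FRS03} S.~Felsner, V.~Raghavan, and J.~Spinrad. Recognition algorithms for orders of small width and graphs of small Dilworth number. \emph{Order}, 20, 2003.

\bibitem{Fra80} A.~Frank. On chain and antichain families of a partially ordered set. \emph{J. Combin. Theory Ser. B}, 29, 1980.

\bibitem{KP22} S.~Kogan and M.~Parter. Beating matrix multiplication for $n^{1/3}$-directed shortcuts. In \emph{ICALP}, 2022.

\bibitem{KLN08} M.~Kowaluk, A.~Lingas, and J.~Nowak. A path cover technique for LCAs in dags. In \emph{SWAT}, 2008.

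\bibitem{KPG} A.~Kuosmanen, T.~Paavilainen, T.~Gagie, R.~Chikhi, A.~Tomescu, and V.~M\"akinen. Using minimum path cover to boost dynamic programming on DAGs: co-linear chaining extended. arXiv:1705.08754, 2017. Also in \emph{RECOMB}, 2018.

\bibitem{Ma23} J.~Ma, M.~C\'aceres, L.~Salmela, V.~M\"akinen, and A.~I. Tomescu. Chaining for accurate alignment of erroneous long reads to acyclic variation graphs. \emph{Bioinformatics}, 39(8), 2023.

\bibitem{TALG} V.~M\"akinen, A.~I. Tomescu, A.~Kuosmanen, T.~Paavilainen, T.~Gagie, and R.~Chikhi. Sparse dynamic programming on DAGs with small width. \emph{ACM Trans. Algorithms}, 15(2), 2019.

\bibitem{Hg} Mercurial project. Rank: compute property incrementally. Revision D12143, 2022. \url{https://phab.mercurial-scm.org/D12143}.

\bibitem{RTM14} R.~Rizzi, A.~I. Tomescu, and V.~M\"akinen. On the complexity of minimum path cover with subpath constraints for multi-assembly. \emph{BMC Bioinformatics}, 15(S9), 2014.

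\bibitem{RCM23} N.~Rizzo, M.~C\'aceres, and V.~M\"akinen. Chaining of maximal exact matches in graphs. arXiv:2302.01748, 2023.

\bibitem{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Chapter~14. Springer, 2003.

\bibitem{SK03} T.~Shibuya and I.~Kurochkin. Match chaining algorithms for cDNA mapping. In \emph{WABI}, 2003.

\end{thebibliography}

\appendix

\section{Co-linear chaining with path overlaps}

Problem~2 of~\cite{KPG} is Problem~\ref{prob:clc} with $\to$ replaced by a weaker relation: $i\prec j$ if either $i\to j$, or a non-empty suffix of $P_i$ is a proper prefix of $P_j$. Let $L=\sum_j|P_j|$, where $|P_j|$ counts nodes.

We use two standard results. The suffix tree of a string of length $n$ over $[1..n]$ can be built in $O(n)$ time~\cite{Far97}. A static array can be preprocessed in linear time so that the position of a range maximum is found in constant time~\cite{BF00}. Overlaps between paths are also detected with a suffix tree in~\cite{RTM14,KPG}. Here we process them in groups instead of pair by pair.

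\begin{theorem}\label{thm:overlaps}
Co-linear chaining with the relation $\prec$ can be solved in time $O(k|E|\log|V|+kN\log N+L)$.
\end{theorem}

\begin{proof}
We have $i\prec j$ exactly when some path $Q$, longer than $P_i$, has prefix $P_i$ and suffix $P_j$. If $Q'$ likewise witnesses $j\prec h$, then $Q$ followed by the part of $Q'$ after $P_j$ witnesses $i\prec h$. So $\prec$ is transitive, and Lemma~\ref{lem:score} and recurrence~(\ref{eq:rec}) hold with $\prec$ in place of $\to$.

For a non-empty path $X$, let $\Suf(X)$ list the anchors whose paths have $X$ as a suffix, and $\Pre(X)$ those whose paths have $X$ as a proper prefix. Call $X$ an \emph{overlap} if both lists are non-empty. Each anchor $j$ is in at most $2|P_j|$ lists, so their total size is at most $2L$.

Add one step at the end of iteration $v$ of Algorithm~\ref{alg:clc}. For every overlap $X$ with endpoint $v$ and every $j\in\Pre(X)$, evaluate~(\ref{eq:rec}) with $i\in\Suf(X)$ in place of $i\to j$. If the result exceeds $C[j]$, update $C[j]$ and its traceback pointer.

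Now $C[j]$ is first set at the startpoint of $P_j$, using all $i\to j$. It is then updated at nodes of $P_j$ other than the endpoint, using all overlapping predecessors. It is used for other anchors only in the new step at the endpoint of $P_j$, or in later iterations, and by then it is final. By induction on the endpoints, all values are correct.

To build the lists, construct the suffix tree of $P_1\$_1\cdots P_N\$_N$, where the separators $\$_i$ are distinct. Renaming the symbols into $[1..L+N]$ takes $O(|V|+L)$ time. An overlap occurs in this string both before a separator and before a node of $G$, so it labels an internal tree node, where we store its lists.
\begin{itemize}
\item For each non-empty suffix $X$ of $P_i$, take the leaf whose label starts with $X\$_i$. If its parent has string depth $|X|$, add $i$ to $\Suf(X)$. As $\$_i$ occurs only once, this test succeeds whenever $X$ labels an internal node.
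\item For each $j$, walk up from the leaf whose label starts with $P_j\$_j$. Add $j$ to $\Pre(X)$ at each tree node $X$ met with $0<|X|<|P_j|$.
\end{itemize}
This takes $O(L)$ time, as does grouping the overlaps by endpoint. Taking the anchors in order of $d$ makes all lists sorted by $d$. A second pass, after sorting the anchors once by $c$, gives a copy of each $\Pre(X)$ sorted by $c$.

Finally, consider the new step for one overlap $X$. For each $j\in\Pre(X)$, the conditions $d_i<c_j$ and $c_j\le d_i<d_j$ define two ranges of $\Suf(X)$. Merging $\Suf(X)$ with the two sorted copies of $\Pre(X)$ finds all these ranges. The values $C[i]$ and $C[i]-d_i$ for $i\in\Suf(X)$ are final, so static range maximum queries apply. The step thus takes $O(|\Suf(X)|+|\Pre(X)|)$ time, which sums to $O(L)$ over all overlaps.
\qed
\end{proof}

\end{document}
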